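\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{Exact Heating Law and Stokes Asymptotics for Weak Solutions to the Forced Navier--Stokes--Fourier System in 3D Insulated Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressible Navier--Stokes--Fourier system is considered in a three-dimensional, thermally insulated container with no-slip walls, under an external force of arbitrary size. By a theorem of Feireisl and Petzeltov\'a, the total energy tends to infinity unless the force is asymptotically a gradient. The rate of growth and the asymptotic state of the fluid are determined here, for a gas with radiation whose viscosity grows linearly with the temperature. In every global weak solution of unbounded energy, the density and the temperature become spatially uniform. The velocity, multiplied by the viscosity, approaches in time average the incompressible Stokes flow driven by the same force. For stationary or time-periodic non-gradient forces the energy grows like $t^{4/5}$, with an explicit constant that is independent of the solution. No smallness, symmetry or additional regularity is assumed, and vacuum is allowed.
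\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. A viscous, compressible and heat-conducting fluid that fills $\Omega$ and is driven by a force $f$ per unit mass obeys the Navier--Stokes--Fourier system
\begin{equation}\label{nsf}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla p=\dv\mathbb S+\rho f,\\
(\rho s)_t+\dv(\rho s u)-\dv\big(\kappa(\theta)\theta^{-1}\nabla\theta\big)=\sigma.
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the temperature $\theta$. The viscous stress is
\[
\mathbb S=2\mu(\theta)D^0u+\eta(\theta)\dv u\,\mathbb I,\qquad
D^0u=\tfrac12(\nabla u+\nabla u^{\rm tr})-\tfrac13\dv u\,\mathbb I.
\]
The entropy production $\sigma$ satisfies
\begin{equation}\label{sigma}
\sigma\ge\theta^{-1}\,\mathbb S:\nabla u+\kappa(\theta)\theta^{-2}|\nabla\theta|^2,
\end{equation}
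with equality for smooth flows. The walls are no-slip and insulating:
\begin{equation}\label{bc}
u=0,\qquad\nabla\theta\cdot n=0\qquad\text{on }\partial\Omega.
\end{equation}

We use the constitutive laws of Feireisl--Novotn\'y \cite{FN,FN2}. With $Z=\rho\theta^{-3/2}$ and a constant $a>0$, the pressure, internal energy and entropy are given by
\begin{equation}\label{eos}
p=p_M+\frac a3\theta^4,\quad p_M=\theta^{5/2}P(Z),\quad
\rho e=\frac32p_M+a\theta^4,\quad\rho s=\rho S(Z)+\frac{4a}3\theta^3.
\end{equation}
Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{eos2}
0<\frac{\frac53P(Z)-ZP'(Z)}{Z}=-\frac23ZS'(Z)\le C,\quad
\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0,\quad\lim_{Z\to\infty}S(Z)=0.
\end{equation}
The coefficients $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy, for some $c,C>0$,
\begin{equation}\label{coef}
\mu\ge c(1+\theta),\quad|\mu'|\le C,\quad0\le\eta\le C(1+\theta),\quad
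c(1+\theta^3)\le\kappa\le C(1+\theta^3).
\end{equation}

Global smooth solutions for heat-conducting gases near an equilibrium go back to Matsumura--Nishida \cite{MN}. For large data, Lions \cite{L} constructed weak solutions of the barotropic system. A weak formulation of the full system based on the entropy balance was introduced by Ducomet--Feireisl \cite{DF}. Under \eqref{eos}--\eqref{coef}, such solutions exist globally for large data \cite[Chapter 3]{FN}; see \cite{FN2,FPr} for the no-slip setting. If the force is a time-independent gradient, they converge to a static state, as described in the monograph of Feireisl--Pra\v z\'ak \cite{FPr}. Bounded dynamics is also possible when heat can leave through the wall. We refer to \cite{FMNP} for time-periodic solutions, to \cite{FS} for absorbing sets and to \cite{FLS} for unconditional stability.

A stirred fluid in an insulated container behaves differently, because all the work of the force stays in it. Feireisl--Petzeltov\'a \cite{FP} proved that either the energy remains bounded, and then the force is asymptotically a gradient, or the energy tends to infinity. Bella--Feireisl--Pra\v z\'ak \cite{BFP} showed that rapidly oscillating forces can produce the first alternative. A stationary non-gradient force always produces the second one. The proof of the dichotomy is by compactness and contradiction, so it gives neither a growth rate nor a description of the flow. To our knowledge both questions have remained open. We answer them here under \eqref{eos}--\eqref{coef}.

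We first fix some notation. We write $\int g=\int_\Omega g\,dx$, $\|g\|_q=\|g\|_{L^q(\Omega)}$ and $\dot g=g_t+u\cdot\nabla g$. The units of length and mass are chosen so that
\[
|\Omega|=1,\qquad\int\rho=1.
\]
The total energy and the total entropy are
\[
E(t)=\int\Big(\frac12\rho|u|^2+\rho e\Big),\qquad\cS(t)=\int\rho s.
\]

\begin{definition}\label{def}
A triple $(\rho,u,\theta)$ with $\rho\ge0$ and $\theta>0$ a.e.\ is a global weak solution of \eqref{nsf}--\eqref{bc} if, for every $T>0$,
\begin{gather*}
\rho\in C([0,T];L^1)\cap L^\infty(0,T;L^{5/3}),\quad\rho u\in C_w([0,T];L^{5/4}),\quad u\in L^2(0,T;H^1_0),\\
\theta\in L^\infty(0,T;L^4),\qquad\theta^{3/2},\ \log\theta\in L^2(0,T;H^1),
\end{gather*}
and the following conditions hold.
\begin{enumerate}
\item After extending $\rho,u$ by zero, $\eqref{nsf}_1$ and
\begin{equation}\label{ren}
\Phi(\rho)_t+\dv(\Phi(\rho)u)=\big(\Phi(\rho)-\rho\Phi'(\rho)\big)\dv u
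\end{equation}
hold in $\mathcal D'((0,\infty)\times\mathbb R^3)$ for all $\Phi\in C^1[0,\infty)$ with compactly supported derivative.
\item $\eqref{nsf}_2$ holds for $C^1$ test fields that vanish on $\partial\Omega$.
\item $\eqref{nsf}_3$ holds for test functions in $C^1_c((0,\infty)\times\overline\Omega)$, with a Radon measure $\sigma$ satisfying \eqref{sigma}.
\item $E$ agrees a.e.\ with a locally absolutely continuous function, still denoted by $E$, and
\begin{equation}\label{en}
E'(t)=\int\rho f\cdot u.
\end{equation}
\end{enumerate}
\end{definition}

Put $e_1(\tau)=e(1,\tau)$ and $s_1(\tau)=s(1,\tau)$. The function $e_1$ increases from $\frac32p_\infty$ to infinity, and $E\ge\frac32p_\infty\int\rho^{5/3}\ge\frac32p_\infty$. We can therefore define the equilibrium temperature $\Theta(t)$, and the function $\Lambda$, by
\[
e_1(\Theta(t))=E(t),\qquad\Lambda(\tau)=\int_0^\tau\mu(z)e_1'(z)\,dz.
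\]
For large $\tau$ we have $e_1(\tau)=a\tau^4+O(\tau)$, and $\Lambda(\tau)$ is comparable to $\tau^5$. Let $U_f(t)$ solve the stationary Stokes problem
\[
-\Delta U_f+\nabla\Pi_f=f(t),\qquad\dv U_f=0,\qquad U_f|_{\partial\Omega}=0,
\]
and set
\[
W(t)=\int f\cdot U_f=\|\nabla U_f(t)\|_2^2.
\]
Thus $W(t)=0$ exactly when $f(t)$ is a gradient. Our main result is the following.

\begin{theorem}\label{th}
Assume \eqref{eos}--\eqref{coef} and let $f\in W^{1,\infty}((0,\infty)\times\Omega)$. Every global weak solution of \eqref{nsf}--\eqref{bc} satisfies, as $t\to\infty$,
\begin{gather}
\Lambda(\Theta(t))=\int_0^tW\,dt'+o(t),\label{law}\\
\int_0^t\|\mu(\Theta)u-U_f\|_{H^1}^2\,dt'=o(t).\label{stokes}
\end{gather}
If $E$ is unbounded, which is the case whenever $W(t)\not\to0$, then $\Theta(t)\to\infty$ and
\begin{equation}\label{hom}
\|\rho(t)-1\|_1\le C\Theta(t)^{-1/40},\qquad\|\theta(t)-\Theta(t)\|_2\le C\Theta(t)^{-1/2}
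\end{equation}
for a.e.\ sufficiently large $t$. The constant $C$ depends only on $\Omega$, the constitutive functions and $\|f\|_{W^{1,\infty}}$.
\end{theorem}

For stationary and periodic forces this gives an explicit law.

\begin{cor}\label{cor}
In the setting of Theorem \ref{th}, let $\mu(\theta)=\mu_0+\mu_1\theta$. Let $f$ be time-independent or time-periodic, and suppose that $f(t)$ is not a gradient for some $t$. Denote by $\overline W>0$ the time average of $W$. Then every global weak solution satisfies
\[
\Theta(t)=\Big(\frac{5\overline W t}{4a\mu_1}\Big)^{1/5}\big(1+O(t^{-1/200})\big),\qquad
E(t)=a\Big(\frac{5\overline W t}{4a\mu_1}\Big)^{4/5}\big(1+O(t^{-1/200})\big).
\]
\end{cor}

We add three remarks on the scope of these statements.

\begin{remark}
To leading order, the asymptotics does not depend on $\kappa$, $\eta$ or $P$, and it depends on the initial data only through the mass. In particular all weak solutions share it, whether or not they are unique. By \eqref{law}, $E(t)=O(t^{4/5})$ for every $f\in W^{1,\infty}$, and Corollary \ref{cor} shows that this exponent is optimal.
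\end{remark}

\begin{remark}
Relation \eqref{stokes} is a limit of low Mach number and low Reynolds number. In the singular limits of \cite{LM,FN} the small parameter is put into the equations, and the data are assumed to be close to equilibrium. Here the equations are fixed, the data are arbitrary, and the small parameter $1/\Theta(t)$ is created by the solution.
\end{remark}

\begin{remark}
The exponents $1/40$ and $1/200$ have not been optimized. The existence theory of \cite{FN} also allows $\mu\sim\theta^\alpha$ with $2/5<\alpha<1$. Our proof uses $\alpha=1$ and does not cover that range.
\end{remark}

Let us describe the proof. The central quantity is the entropy gap
\[
G(t)=s_1(\Theta(t))-\cS(t)\ge0,
\]
which measures the distance to the uniform state with the current energy. We must show that $G\to0$ although the force keeps acting. The first difficulty is that $G$ may be as large as $\Theta^3$ at the outset. A pressure estimate with a truncated density reduces it to a small power of $\Theta$.

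The second and main difficulty is the radiation pressure. A density variation of order one changes $p$ by about $\Theta$, and this is compensated by a temperature variation of order only $\Theta^{-2}$. The entropy production that it enforces is therefore of order $\Theta^{-3}$. The force, however, contributes a term of order $\Theta^{-2}$ to $G'$. Its work has to be cancelled against the viscous dissipation with relative error $o(\Theta^{-1})$. Comparison with $U_f/\mu$ is not accurate enough while $\rho$ is far from $1$. We compare $u$ instead with the Stokes flow driven by $bf$, where $b$ is the density itself, truncated at height $\Theta^{8/5}$.

This leaves the term $\int\Pi\dv u$, with $\Pi$ the corresponding Stokes pressure. It is too large to be estimated by the viscous dissipation. We use $\Pi$ as a test function in the entropy balance. Since $\rho s$ is close to the constant $\frac{4a}3\Theta^3$, that balance acts as an incompressibility constraint and supplies the missing smallness. As a result, $G$ contracts over time intervals of length $\Theta^3$.

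Several of our tools are taken from earlier work. The relative energy goes back to Dafermos \cite{D}, and we use it in the form built on the ballistic free energy in \cite{FN2}. Testing the momentum equation with the inverse divergence of a function of the density is due to Lions \cite{L} and, up to the boundary, to Feireisl--Petzeltov\'a \cite{FP0}. A time-dependent mean state, serving as the restoring coefficient of the density in such an estimate, is used by Li--L\"u--Wang \cite{LLW} for small-energy solutions of the unforced ideal gas.

Section 2 contains the thermodynamic and elliptic tools. The coarse and the sharp estimates of $G$ occupy Sections 3 and 4. Theorem \ref{th} and Corollary \ref{cor} are proved in Section 5.

\section{Preliminaries}

We fix a global weak solution. Constants $c,C$, and the meaning of ``$\tau$ large'', depend only on $\Omega$, the constitutive functions and $\|f\|_{W^{1,\infty}}$.

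There is a set of full measure of \emph{regular times} at which the fields belong to the spaces of Definition \ref{def}, $E$ takes its continuous value and $\sigma$ has no atom. Between two regular times the weak formulations hold in integrated form. Endpoints of time intervals are always regular, and suprema are taken over regular times. We abbreviate $\sigma(I)=\sigma(I\times\overline\Omega)$ and
\begin{gather*}
K=\int\rho|u|^2,\qquad Y=\int\rho^{5/3},\qquad Y_k=\int_{\{\rho>k\}}\rho^{5/3},\qquad
\theta_*=\Big(\int\theta^{3/2}\Big)^{2/3},\\
w=\theta^{3/2}-\theta_*^{3/2},\qquad
\Gamma=\|\nabla\theta^{3/2}\|_2^2+\|\nabla\log\theta\|_2^2,\qquad\cD=\|\nabla u\|_2^2+\Gamma.
\end{gather*}
The H\"older and Sobolev--Poincar\'e inequalities give
\begin{equation}\label{int}
\|\rho\|_q\le Y^{\frac{3(q-1)}{2q}}\quad(1\le q\le\tfrac53),\qquad
K\le CY^{3/5}\|\nabla u\|_2^2,\qquad\|w\|_6\le C\Gamma^{1/2}.
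\end{equation}
Since $2\|D^0v\|_2^2\ge\|\nabla v\|_2^2$ for $v\in H_0^1$, \eqref{sigma} and \eqref{coef} imply
\begin{equation}\label{mono}
\cS(t'')-\cS(t')=\sigma([t',t''])\ge c\int_{t'}^{t''}\cD\,dt.
\end{equation}
From \eqref{eos}--\eqref{eos2} we obtain
\begin{equation}\label{thermo}
\begin{gathered}
c(\theta+\rho^{2/3})\le\partial_\rho p_M\le C(\theta+\rho^{2/3}),\qquad0\le\partial_\theta p_M\le C\rho,\\
0\le\rho S(Z)\le C\big(1+\rho\log(2+\theta)\big),\qquad4a\tau^3\le e_1'(\tau)=\tau s_1'(\tau)\le4a\tau^3+C.
\end{gathered}
\end{equation}

We begin with the energy relative to a constant temperature $\tau>0$:
\begin{equation}\label{H}
\cH_\tau:=E-\tau\cS-e_1(\tau)+\tau s_1(\tau)
=\tau G+\int_\tau^{\Theta}\Big(1-\frac\tau z\Big)e_1'(z)\,dz\ \ge\ \tau G.
\end{equation}

\begin{lemma}\label{coer}
Put $\vartheta=\theta/\tau$ and
\[
Q_\tau=K+(Y-1)+\tau\int\rho\log\rho+\tau^4\int(\vartheta-1)^2(1+\vartheta^2).
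\]
Then
\[
cQ_\tau\le\cH_\tau\le CQ_\tau+C\tau\int\rho(\vartheta-1-\log\vartheta).
\]
In particular $G\ge0$ and $K+Y\le1+C\Theta G$.
\end{lemma}

\begin{proof}
By Gibbs' relation, the function $F=\rho e-\tau\rho s$ satisfies $\partial_\theta F=(1-\tau/\theta)\partial_\theta(\rho e)$ and $\partial_\rho^2F(\rho,\tau)=\rho^{-1}\partial_\rho p_M(\rho,\tau)$. Since $\int(\rho-1)=0$,
\[
\cH_\tau=\frac K2+\int_\Omega\int_\tau^\theta\Big(1-\frac\tau z\Big)\Big(4az^3+\frac32\partial_\theta p_M(\rho,z)\Big)dz\,dx
+\int_\Omega\int_1^\rho\frac{\rho-r}{r}\,\partial_\rho p_M(r,\tau)\,dr\,dx.
\]
Now use \eqref{thermo} and $\int_1^\vartheta(z-1)z^2dz=\frac1{12}(\vartheta-1)^2(3\vartheta^2+2\vartheta+1)$. All four terms of $Q_\tau$ are nonnegative by Jensen's inequality. The last assertion is the case $\tau=\Theta$.
\end{proof}

The next lemma bounds $G$ at times when the temperature gradient is moderate.

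\begin{lemma}\label{static}
There is $\varepsilon_0>0$ such that, if $\Theta\ge1/\varepsilon_0$, $K+Y\le\varepsilon_0\Theta^4$ and $\Gamma\le\Theta$, then
\[
G\le C\Big(\int\rho\log\rho+\frac{K+Y}\Theta+\Gamma+Y^{1/4}\Gamma^{1/2}\Big).
\]
\end{lemma}

\begin{proof}
We have $a\Theta^4\le E\le C(K+Y+\int\theta^4)\le C(K+Y+\theta_*^4+\Gamma^{4/3})$. Hence $\theta_*\ge c\Theta$ if $\varepsilon_0$ is small. Apply \eqref{H} and Lemma \ref{coer} with $\tau=\theta_*$. Then $\|\vartheta\|_{3/2}=1$, so
\[
\tau^4\int(\vartheta-1)^2(1+\vartheta^2)\le C\tau\int w^2(1+\vartheta)\le C\tau\Gamma.
\]
Moreover $\|\vartheta-1\|_6\le\tau^{-3/2}\|w\|_6\le C\Theta^{-3/2}\Gamma^{1/2}$. Thus the set $\{|\vartheta-1|\le1/2\}$ has measure at least $1/2$, and on it $|\log\vartheta|\le2|\vartheta-1|$. The Sobolev--Poincar\'e inequality gives $\|\log\vartheta\|_6\le C\Gamma^{1/2}$. Therefore
\[
\int\rho(\vartheta-1-\log\vartheta)\le C\|\rho\|_{6/5}\Gamma^{1/2}\le CY^{1/4}\Gamma^{1/2}.\qedhere
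\]
\end{proof}

The basic evolution inequality for $G$ is as follows.

\begin{lemma}\label{budget}
If $\Theta\ge\tau/2>0$ on $[t',t'']$, then
\[
G(t'')+\frac12\sigma([t',t''])\le G(t')+C\tau^{-2}\int_{t'}^{t''}\|\rho\|_{6/5}^2\,dt.
\]
\end{lemma}

\begin{proof}
By \eqref{en}, $\frac d{dt}s_1(\Theta)=\Theta^{-1}\int\rho f\cdot u\le C\tau^{-1}\|\rho\|_{6/5}\|\nabla u\|_2$. Combine this with \eqref{mono} and Young's inequality.
\end{proof}

We use the following classical facts on the Bogovskii operator and the Stokes system; see \cite[Sections III.3 and IV.6]{Ga} and the Appendix of \cite{FN}.

\begin{lemma}\label{ell}
Let $1<q<\infty$.
\begin{enumerate}
\item There is a linear operator $\cB$, independent of $q$, that maps $\{g\in L^q:\int g=0\}$ boundedly into $W_0^{1,q}$ and satisfies $\dv\cB[g]=g$. Moreover $\|\cB[\dv F]\|_q\le C_q\|F\|_q$ if $F\cdot n=0$ on $\partial\Omega$.
\item The solution of $-\Delta U+\nabla\Pi=g$, $\dv U=0$, $U|_{\partial\Omega}=0$, $\int\Pi=0$ satisfies
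\[
\|U\|_{W^{2,q}}+\|\Pi\|_{W^{1,q}}\le C_q\|g\|_q,\qquad\|U\|_{W^{1,q}}+\|\Pi\|_q\le C_q\|g\|_{W^{-1,q}}.
\]
\end{enumerate}
\end{lemma}

Let $T$ be smooth and concave, with $T(z)=z$ on $[0,1]$ and $T=2$ on $[3,\infty)$. For $k\ge2$ set
\[
T_k(z)=kT(z/k),\qquad b=T_k(\rho),\qquad\bar b=\int b\le1,\qquad\varphi=\cB[b-\bar b].
\]
From now on $(U,\Pi)$ denotes the Stokes solution with right-hand side $bf$. Note that
\begin{equation}\label{bk}
\|b\|_r\le(2k)^{1-1/r},\qquad0\le b-\rho T_k'(\rho)\le b.
\end{equation}

\begin{lemma}\label{dt}
If $2<r<\infty$ and $1/q=1/r+1/6$, then
\[
\|\varphi_t\|_q\le C_r\|b\|_r\|\nabla u\|_2,\qquad
\|U_t\|_{W^{1,q}}+\|\Pi_t\|_q\le C_r\big(\|b\|_r\|\nabla u\|_2+\|b\|_2\big).
\]
\end{lemma}

\begin{proof}
By \eqref{ren} and \eqref{bk}, $b_t=-\dv(bu)+g$ with $|g|\le b|\dv u|$. Let $1/m=1/r+1/2$, so that $1<m<2$. Then $\|bu\|_q+\|g\|_m\le C\|b\|_r\|\nabla u\|_2$, and $W^{1,m}\subset L^q$, $L^m\subset W^{-1,q}$. Apply Lemma \ref{ell} to $(b-\bar b)_t$ and to
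\[
(bf)_t=-\partial_j(bu^jf)+b\,u\cdot\nabla f+gf+bf_t.\qedhere
\]
\end{proof}

The functions $\varphi,U,\Pi$ are continuous in time with values in $W^{1,q}$ for every finite $q$. In particular $\Pi$ is continuous on $[0,\infty)\times\overline\Omega$. Mollifying $b$ and using Lemma \ref{dt}, we may therefore test $\eqref{nsf}_1$ with $|U|^2$, $\eqref{nsf}_2$ with $\varphi$ and $U$, and $\eqref{nsf}_3$ with $\Pi$.

The last preliminary result is the pressure estimate.

\begin{lemma}\label{press}
For every bounded time interval $I$ and every $\tau\ge1$,
\[
\int_I\int p_M(\rho,\theta)(b-\bar b)\,dt\le Ck\sup_IK^{1/2}+C\int_IR\,dt,
\]
where
\begin{align*}
R={}&\theta_*^{5/2}\Gamma^{1/2}\|b-\bar b\|_{6/5}+k\theta_*\Gamma+kY^{3/5}\|\nabla u\|_2^2\\
&+\big(\tau\|b\|_2+k^{3/4}\|\theta-\tau\|_4\big)\|\nabla u\|_2+\|\rho\|_{6/5}\|b\|_2.
\end{align*}
\end{lemma}

\begin{proof}
Let square brackets denote the increment over $I$. Testing $\eqref{nsf}_2$ with $\varphi$ gives
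\[
\int_I\int p\,(b-\bar b)\,dt=\Big[\int\rho u\cdot\varphi\Big]+\int_I\int\big(-\rho u\cdot\dot\varphi+\mathbb S:\nabla\varphi-\rho f\cdot\varphi\big)dt.
\]
For the first term use $\|\varphi\|_\infty\le Ck$. Lemmas \ref{ell} and \ref{dt} with $r=15$ give $\|\dot\varphi\|_{30/7}\le Ck\|\nabla u\|_2$, so the inertial term is bounded by $CkY^{3/5}\|\nabla u\|_2^2$. The viscous and force terms give the second line of $R$, since $|\mathbb S|\le C(\tau+|\theta-\tau|)|\nabla u|$.

It remains to move the radiation pressure to the right. We may replace $\theta^4$ by $\theta^4-\theta_*^4$, and
\begin{equation}\label{rad}
|\theta^4-\theta_*^4|\le C\big(\theta_*^{5/2}|w|+|w|^{8/3}\big),\qquad
\int|w|^{8/3}\le\|w\|_6^2\|w\|_1^{2/3}\le C\theta_*\Gamma.
\end{equation}
This produces the first two terms of $R$.
\end{proof}

\section{A priori estimates (I): coarse estimates}

In this section we show that a solution of unbounded energy comes close to a hot uniform state.

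\begin{pro}\label{p1}
If $E$ is unbounded, there are regular times at which $\Theta$ is arbitrarily large and $G\le\Theta^{1/100}$.
\end{pro}

\begin{proof}
Start from a regular time $t_0$ with $\tau=\Theta(t_0)$ large. Since $\cS\ge0$, we have $G(t_0)\le s_1(\tau)\le C\tau^3$. If $G(t_0)>\tau^{1/100}$, Lemma \ref{coarse} below gives $t_1>t_0$ with
\[
\cS(t_1)\ge s_1(\tau/2)-C\tau^{3-1/200}\ge s_1(\tau/3).
\]
As $s_1(\Theta)\ge\cS$ and $\cS$ is nondecreasing, $\Theta\ge\tau/3$ at all later times. Lemma \ref{coarse} can thus be applied repeatedly as long as $G>\Theta^{1/100}$. Each application at least halves $G$, so the process stops.
\end{proof}

For the rest of this section, let $t_0$ be a regular time such that $\tau=\Theta(t_0)$ is large and $h:=G(t_0)\ge\tau^{1/100}$. Recall that $h\le C\tau^3$. Set
\[
M=\tau h,\qquad L=\tau h^{1/2}.
\]
Let $I$ be an interval starting at $t_0$ with $L/2\le|I|\le L$, and write $\av g=L^{-1}\int_Ig\,dt$.

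\begin{lemma}\label{window}
On $I$ we have $\tau/2\le\Theta\le2\tau$ and $K+Y\le CM$. Moreover $\av\cD\le Ch^{1/2}\tau^{-1}$.
\end{lemma}

\begin{proof}
Consider an initial subinterval on which $\tau/2\le\Theta\le2\tau$. Let $G^*\ge h$ be the supremum of $G$ on it, which is finite. By Lemma \ref{coer} and \eqref{int}, $\|\rho\|_{6/5}^2\le C(\tau G^*)^{1/2}$ there. Lemma \ref{budget} gives
\[
G(t)+\tfrac12\sigma([t_0,t])\le h+C\tau^{-1/2}(hG^*)^{1/2}.
\]
Hence $G^*\le2h$, $K+Y\le CM$ and $\int_{t_0}^t\cD\,dt'\le Ch$. By \eqref{en},
\[
|E(t)-E(t_0)|\le CM^{1/4}(Lh)^{1/2}=C\tau^{3/4}h\le C\tau^{15/4}.
\]
Thus $|\Theta-\tau|\le C\tau^{3/4}$, and by continuity the subinterval can be taken to be $I$.
\end{proof}

\begin{lemma}\label{coarse}
There is a regular time $t_1\in I$ with $\Theta(t_1)\ge\tau/2$ and $G(t_1)\le\tau^{-1/200}h$.
\end{lemma}

\begin{proof}
Take $k=M^{6/5}$. Since $\|\theta\|_4\le C\tau$ on $I$, \eqref{thermo} and \eqref{int} give
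\[
\int p_M(b-\bar b)\ge ckY_k-\int p_M\ge ckY_k-C(M+\tau M^{3/8}).
\]
Insert this in Lemma \ref{press} and divide by $kL$. We use $\theta_*\le C\tau$, \eqref{bk} and Lemma \ref{window}. In particular $k^{-1}\|b-\bar b\|_{6/5}\le Ck^{-5/6}=CM^{-1}$. The result is
\[
\av{Y_k}\le C\Big(\tau+\tau^{5/2}M^{-1}\av\cD^{1/2}+(\tau+M^{3/5})\av\cD+\tau\av\cD^{1/2}+M^{1/2}\Big)
\le C\big(\tau+M\tau^{-1/2}\big).
\]
Here $M^{3/5}\av\cD\le CMh^{1/10}\tau^{-7/5}\le CM\tau^{-1}$, and by \eqref{int} the same bound holds for $\av K$. Also $Y\le k^{2/3}+Y_k$, where $k^{2/3}=M^{4/5}\le M\tau^{-1/5}$. Hence there is a regular $t_1\in I$ at which
\[
K+Y\le C\big(\tau+M\tau^{-1/5}\big),\qquad\Gamma\le Ch^{1/2}\tau^{-1}\le C\tau^{1/2}.
\]
Lemma \ref{static} applies at this time. Jensen's inequality for the probability measure $\rho\,dx$ gives $\int\rho\log\rho\le\frac32\log Y\le C\log\tau$. Therefore
\[
G(t_1)\le C\big(\log\tau+h\tau^{-1/5}\big)\le\tau^{-1/200}h.\qedhere
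\]
\end{proof}

\section{A priori estimates (II): sharp estimates}

We now prove that $G$ contracts on the time scale $\Theta^3$.

\begin{pro}\label{p2}
There is $\lambda\in(0,1)$ with the following property. Let $I=[t_0,t_1]$, where $\tau=\Theta(t_0)$ is large, $G(t_0)\le\tau^{1/100}$ and $\tau^3/2\le|I|\le\tau^3$. Then $|\Theta-\tau|\le1$ on $I$, and
\begin{gather}
G(t_1)\le\lambda G(t_0)+C\tau^{-1/20},\label{contr}\\
\sup_IG+\tau^{-3}\int_I\big(\|\mu(\Theta)u-U_f\|_{H^1}^2+\|\rho-1\|_{6/5}^2\big)dt\le C\big(G(t_0)+\tau^{-1/20}\big).\label{close}
\end{gather}
\end{pro}

The proposition follows from Lemmas \ref{dens}--\ref{rel} by a continuity argument, given at the end of the section. In these lemmas $I=[t_0,t_1]$, $\tau=\Theta(t_0)$ is large, and we assume a priori that
\begin{equation}\label{boot}
|I|\le\tau^3,\qquad\sup_I\cH_\tau\le\tau h,\qquad\text{where now }h=\tau^{1/50}.
\end{equation}
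We put
\begin{gather*}
k=\tau^{8/5},\qquad\vartheta=\theta/\tau,\qquad V=U/\mu(\tau),\qquad v=u-V,\qquad\av g=\tau^{-3}\int_Ig\,dt,\\
X=\int_I\big(\|\nabla v\|_2^2+\Gamma\big)dt,\qquad N=1+X+\av{\|b\|_2^2}+\frac k\tau\av{Y_k}.
\end{gather*}

We first record some consequences of these definitions. By \eqref{boot}, \eqref{H} and Lemma \ref{coer}, on $I$ we have $|\Theta-\tau|\le1$ and
\begin{equation}\label{sup}
K+Y\le C\tau h,\qquad
\|\vartheta-1\|_2+\|\vartheta-1\|_4^2+|\theta_*/\tau-1|\le Ch^{1/2}\tau^{-3/2}.
\end{equation}
Since $\|\nabla V\|_2\le C\tau^{-1}\|b\|_{6/5}$,
\begin{equation}\label{avg}
\av{\|\nabla v\|_2^2+\Gamma}\le\tau^{-3}N,\qquad\av{\|\nabla u\|_2^2}\le C\tau^{-2}N.
\end{equation}
Next, $\|\rho-b\|_{6/5}^2\le k^{-7/9}Y_k^{5/3}$, and so
\begin{equation}\label{tail}
\av{\|\rho-b\|_{6/5}^2}\le Ck^{-16/9}\tau^{5/3}h^{2/3}N\le C\tau^{-8/7}N.
\end{equation}
This and Lemma \ref{budget} give
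\begin{equation}\label{sig}
\av{\|\rho\|_{6/5}^2}\le CN,\qquad\sigma(I)\le C\tau N.
\end{equation}

The first lemma shows that $X$ controls the variations of the density.

\begin{lemma}\label{dens}
Under \eqref{boot}, we have $N\le C(1+X)$ and
\begin{equation}\label{d1}
\av{\|b-1\|_2^2}+\frac k\tau\av{Y_k}\le C\big(X+\tau^{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $b-\bar b=T_k(\rho)-T_k(\bar b)$ has the sign of $\rho-\bar b$, and its modulus is at most $|\rho-\bar b|$. By \eqref{thermo} and \eqref{sup},
\[
\int p_M(\rho,\theta_*)(b-\bar b)=\int\big(p_M(\rho,\theta_*)-p_M(\bar b,\theta_*)\big)(b-\bar b)
\ge c\tau\|b-\bar b\|_2^2+ckY_k.
\]
Also $|p_M(\rho,\theta)-p_M(\rho,\theta_*)|\le C\tau^{-1/2}\rho|w|$. After averaging, replacing $\theta_*$ by $\theta$ therefore costs at most
\[
Ck\tau^{-1/2}\av{\|\rho\|_{6/5}\Gamma^{1/2}}\le Ck\tau^{-2}N.
\]
For the terms in Lemma \ref{press}, \eqref{sup}--\eqref{sig} give $\tau^{-3}k\sup_IK^{1/2}\le C$ and
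\[
\av R\le C\tau X^{1/2}\av{\|b-\bar b\|_2^2}^{1/2}
+C\Big(k(\tau h)^{3/5}\tau^{-2}+k^{3/4}(\tau h)^{1/4}\tau^{-1}+1\Big)N.
\]
The last bracket is at most $C\tau^{1/2}$. Dividing by $\tau$ and using Young's inequality, we find
\[
\av{\|b-\bar b\|_2^2}+\frac k\tau\av{Y_k}\le CX+C\tau^{-1/2}N.
\]
Since $\|b\|_2^2\le1+\|b-\bar b\|_2^2$, this implies $N\le C(1+X)$. Finally $1-\bar b=\|\rho-b\|_1$ is controlled by \eqref{tail}, and \eqref{d1} follows.
\end{proof}

Next we estimate the work of the Stokes pressure by means of the entropy balance.

\begin{lemma}\label{inc}
Under \eqref{boot}, for every interval $J\subset I$,
\[
\Big|\int_J\int\Pi\dv u\,dt\Big|\le C\tau^{19/20}N.
\]
\end{lemma}

\begin{proof}
Write $\rho s=\frac{4a}3\tau^3+\zeta$ and test $\eqref{nsf}_3$ with $\Pi$. Since $\int\Pi=0$,
\begin{align*}
\frac{4a}3\tau^3\int_J\int\Pi\dv u\,dt
&=\int_{J\times\overline\Omega}\Pi\,d\sigma-\Big[\int\zeta\Pi\Big]
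-\int_J\int\frac\kappa\theta\nabla\theta\cdot\nabla\Pi\,dt+\int_J\int\zeta\dot\Pi\,dt\\
&=:J_1+J_2+J_3+J_4.
\end{align*}
We show that each $|J_i|$ is at most $C\tau^{4-1/20}N$.

We have $\|\Pi\|_\infty\le Ck$. Hence \eqref{sig} gives $|J_1|\le C\tau^{13/5}N$.

By \eqref{thermo} and \eqref{sup},
\begin{equation}\label{mol}
\|\rho S(Z)\|_{3/2}\le C\big(1+\|\rho\|_{5/3}\|\log(2+\theta)\|_{15}\big)\le C(\tau h)^{3/5}\log\tau.
\end{equation}
Also $\|\theta^3-\tau^3\|_1\le C\tau^3\|\vartheta-1\|_2\|1+\vartheta^2\|_2\le C\tau^{3/2}h^{1/2}$. Thus $|J_2|\le C\tau^{31/10}h^{1/2}$.

By \eqref{coef}, $\kappa\theta^{-1}|\nabla\theta|\le C|\nabla\log\theta|+C(\tau^{3/2}+|w|)|\nabla\theta^{3/2}|$. Therefore
\[
|J_3|\le C\tau^3\av{\tau^{3/2}\Gamma^{1/2}\|b\|_2+\Gamma\|b\|_3}\le C\tau^3N.
\]

For $J_4$, Lemmas \ref{ell} and \ref{dt} with $r=6$ give $\|\dot\Pi\|_3\le C(k^{5/6}\|\nabla u\|_2+\|b\|_2)$. Hence
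\[
\av{\|\dot\Pi\|_3^2}\le C\tau^{2/3}N.
\]
Split
\[
\zeta=\rho S(Z)+\frac{4a}3(\theta^3-\theta_*^3)+\frac{4a}3(\theta_*^3-\tau^3).
\]
The first part is bounded in \eqref{mol}. For the second,
\[
\|\theta^3-\theta_*^3\|_{3/2}\le\|w\|_6\,\|\theta^{3/2}+\theta_*^{3/2}\|_2\le C\tau^{3/2}\Gamma^{1/2}.
\]
The third part does not depend on $x$ and is bounded by $C\tau^{3/2}h^{1/2}$. It is paired with $|\int\dot\Pi|=|\int u\cdot\nabla\Pi|\le C\|\nabla u\|_2\|b\|_2$. Altogether,
\[
|J_4|\le C\tau^3\Big((\tau h)^{3/5}\tau^{1/3}\log\tau+\tau^{1/3}+\tau^{1/2}h^{1/2}\Big)N\le C\tau^{4-1/20}N,
\]
because $\frac{14}{15}+\frac3{250}<\frac{19}{20}$.
\end{proof}

We can now cancel the work of the force against the viscous dissipation.

\begin{lemma}\label{rel}
Under \eqref{boot}, for every interval $J=[t',t'']\subset I$,
\begin{equation}\label{r0}
\cH_\tau(t'')+c\tau\int_J\big(\|\nabla v\|_2^2+\Gamma\big)dt\le\cH_\tau(t')+C\tau^{19/20}N.
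\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the relative energy identity.}
By \eqref{en} and \eqref{mono}, $[\cH_\tau]+\tau\sigma(J)=\int_J\int\rho f\cdot u\,dt$. Test $\eqref{nsf}_2$ with the solenoidal field $V$, and $\eqref{nsf}_1$ with $|V|^2/2$. This gives
\[
\int_J\int\rho f\cdot V\,dt=\Big[\int\rho\Big(u-\frac V2\Big)\cdot V\Big]+\int_J\int\big(\mathbb S:\nabla V-\rho v\cdot\dot V\big)dt.
\]
Let $A=D^0u$ and $B=D^0V$. Then $\mathbb S:\nabla V=2\mu(\theta)A:B$, and the Stokes system gives
\[
\int bf\cdot v=2\mu(\tau)\int B:(A-B)-\int\Pi\dv u.
\]
Combining these identities with \eqref{sigma}, we obtain
\begin{equation}\label{r1}
\begin{aligned}
{}[\cH_\tau]+\int_J\Big(2\int q+c\tau\Gamma\Big)dt\le{}&\Big[\int\rho\Big(u-\frac V2\Big)\cdot V\Big]\\
&+\int_J\int\big((\rho-b)f\cdot v-\rho v\cdot\dot V-\Pi\dv u\big)dt,
\end{aligned}
\end{equation}
where
\[
q=\vartheta^{-1}\mu(\theta)|A|^2-\mu(\theta)A:B-\mu(\tau)B:(A-B).
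\]

\emph{Step 2: the viscous terms.}
Let $m=\min\{\vartheta^{-1}\mu(\theta),\mu(\tau)\}$. By \eqref{coef}, $m\ge c\tau$. Distinguishing the cases $\vartheta\ge1/2$ and $\vartheta<1/2$, we also see that
\[
|m-\mu(\tau)|+|m-\mu(\theta)|\le C\tau|\vartheta-1|.
\]
Consequently
\begin{align*}
q&\ge m|A-B|^2+\big(2m-\mu(\theta)-\mu(\tau)\big)B:(A-B)+\big(m-\mu(\theta)\big)|B|^2\\
&\ge c\tau|D^0v|^2-C\tau\big(|\vartheta-1|+|\vartheta-1|^2\big)|B|^2.
\end{align*}
Since $\|B\|_4\le C\tau^{-1}\|b\|_2$, \eqref{sup} shows that the space-time integral of the last term is at most $C\tau^{1/2}h^{1/2}N$ in modulus.

\emph{Step 3: the right-hand side of \eqref{r1}.}
We have $\|V\|_\infty\le C\tau^{-1}\|b\|_2\le C\tau^{-1}k^{1/2}\le C$. Hence the bracket is bounded by $C(\tau h)^{1/2}$. By \eqref{avg} and \eqref{tail},
\[
\int_J\int|(\rho-b)f\cdot v|\,dt\le C\tau^{3-4/7-3/2}N=C\tau^{13/14}N.
\]

For the inertial term, note that $\|b\|_4\le Ck^{1/2}\|b\|_2^{1/2}$ and $\|b\|_{6/5}\le\|b\|_{4/3}\le\|b\|_2^{1/2}$. Writing $u=v+V$, we get
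\[
\av{\|b\|_4^2\|\nabla u\|_2^2}\le Ck^{3/2}\av{\|\nabla v\|_2^2}+Ck\tau^{-2}\av{\|b\|_2^2}\le C\tau^{-2/5}N.
\]
Lemma \ref{dt} with $r=4$ and the embedding $W^{1,12/5}\subset L^{12}$ then give $\av{\|U_t\|_{12}^2}\le CN$. Moreover $\|\nabla U\|_\infty\le C\|b\|_4$. By \eqref{int}, \eqref{sup} and \eqref{avg},
\begin{align*}
\int_J\int|\rho v\cdot\dot V|\,dt
&\le C\tau^2\av{\|v\|_6\big(\|\rho\|_{4/3}\|U_t\|_{12}+\|\rho\|_{3/2}\|u\|_6\|b\|_4\big)}\\
&\le C\tau^{1/2}\big((\tau h)^{3/8}+(\tau h)^{1/2}\tau^{-1/5}\big)N\le C\tau^{9/10}N.
\end{align*}
The remaining term in \eqref{r1} is estimated in Lemma \ref{inc}, and \eqref{r0} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Note that $\cH_\tau(t_0)=\tau G(t_0)$. Suppose \eqref{boot} holds on an initial subinterval $[t_0,t]$, and let $X$ refer to that subinterval. Lemmas \ref{dens} and \ref{rel} give
\begin{equation}\label{q1}
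\tau^{-1}\cH_\tau(t)+cX\le G(t_0)+C\tau^{-1/20}\le h/2.
\end{equation}
The function $\cH_\tau$ is a continuous function minus a nondecreasing one, so it cannot jump upwards. Hence \eqref{boot} and \eqref{q1} hold on all of $I$. In particular $N\le C\tau^{1/100}$.

The bound on $\sup_IG$ in \eqref{close} follows from \eqref{q1} and \eqref{H}. For the velocity, write
\[
\mu(\Theta)u-U_f=\big(\mu(\Theta)-\mu(\tau)\big)u+\mu(\tau)v+(U-U_f).
\]
Here $|\mu(\Theta)-\mu(\tau)|\le C$ and $\|U-U_f\|_{H^1}\le C\|b-1\|_2$. The rest of \eqref{close} now follows from \eqref{avg}, \eqref{tail}, \eqref{d1} and \eqref{q1}.

It remains to prove \eqref{contr}. Since $|I|\ge\tau^3/2$, \eqref{avg} and \eqref{d1} provide a regular $t'\in I$ at which
\[
\|b-1\|_2^2+Y_k+\tau^3\Gamma\le C\big(X+\tau^{-1/2}\big),\qquad\|\nabla u\|_2^2\le C\tau^{-2}N.
\]
At this time $Y\le CN$ and $K\le C$. Moreover
\[
\int\rho\log\rho=\int(\rho\log\rho-\rho+1)\le\|b-1\|_2^2+CY_k.
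\]
Lemma \ref{static} yields $G(t')\le C(X+\tau^{-1/2})$.

By \eqref{en}, \eqref{avg} and \eqref{sig}, $|E(t')-E(t_0)|\le C\tau^2N$. Hence $|\Theta(t')-\tau|\le CN/\tau$, and \eqref{H} gives $\cH_\tau(t')\le\tau G(t')+CN^2$. Applying \eqref{r0} on $[t',t_1]$, we find
\[
\tau^{-1}\cH_\tau(t_1)\le C_1\big(X+\tau^{-1/20}\big).
\]
Use this to eliminate $X$ from \eqref{q1} with $t=t_1$:
\[
(1+c/C_1)\,\tau^{-1}\cH_\tau(t_1)\le G(t_0)+C\tau^{-1/20}.
\]
Since $G\le\cH_\tau/\tau$, \eqref{contr} holds with $\lambda=(1+c/C_1)^{-1}$.
\end{proof}

\section{Proof of Theorem \ref{th} and Corollary \ref{cor}}

The estimates of Sections 3 and 4 settle the case of unbounded energy. The bounded case is essentially the theorem of Feireisl--Petzeltov\'a \cite{FP}. We include a proof under the present hypotheses.

\begin{pro}\label{p3}
If $E$ is bounded, then $\int_0^\infty\cD\,dt<\infty$ and $W(t)\to0$ as $t\to\infty$.
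\end{pro}

\begin{proof}
The first claim follows from \eqref{mono} and $0\le\cS\le s_1(\Theta)$. Let $t_n\to\infty$, and mark by the index $n$ the translates $g(t_n+t)$, $0\le t\le1$. Then $u_n\to0$ in $L^2(0,1;H^1)$ and $w_n\to0$ in $L^2(0,1;L^6)$. By \eqref{thermo}, \eqref{rad} and $|\theta-\theta_*|\le|w|^{2/3}$,
\[
p(\rho_n,\theta_n)-p(\rho_n,\theta_{*,n})\to0\quad\text{in }L^1((0,1)\times\Omega).
\]
Along a subsequence, $f_n\to f_\infty$ uniformly and $\rho_n(0)$ generates a Young measure $\nu_x$. We write $\widehat\Phi(x)=\int\Phi\,d\nu_x$, and $\widehat\rho$ for the barycenter. By \eqref{ren}, $\Phi(\rho_n(t))\rightharpoonup\widehat\Phi$ for every $t\in[0,1]$ and every $\Phi$ admitted there.

Fix $0\le\psi\in C_c^\infty(0,1)$ with $\int_0^1\psi\,dt=1$, and let $F=\int_0^1\psi f_\infty\,dt$. It suffices to prove that $F$ is a gradient. Indeed, $f_\infty(0)$ is then a gradient, so $W(t_n)\to0$ along the subsequence. Passing to a further subsequence, we have
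\[
\int_0^1\psi\,\theta_{*,n}\,dt\to\beta,\qquad
\int_0^1\psi\,p_M(r,\theta_{*,n})\,dt\to\pi(r)\quad\text{locally uniformly in }r.
\]
By \eqref{thermo}, $\pi(0)=0$ and $\pi'\ge c(\beta+r^{2/3})$.

We claim that $\beta>0$. Otherwise $\theta_n\to0$ in measure on $\{\psi>0\}\times\Omega$. Since $S(\infty)=0$ and $\rho s$ is bounded in $L^{4/3}$, this would give $\int_0^1\psi\,\cS_n\,dt\to0$. But $\cS$ is positive and nondecreasing.

Test $\eqref{nsf}_2$ with $\psi\varphi_n$, for fixed $k$. The inertial and viscous terms tend to zero, so
\begin{equation}\label{b1}
\int_0^1\psi\int p_M(\rho_n,\theta_{*,n})(b_n-\bar b_n)\,dt=-\int_0^1\psi\int\rho_nf_n\cdot\varphi_n\,dt+o(1).
\end{equation}
The integral on the right is bounded by $Ck^{1/2}$, where $C$ may now depend on $\sup E$. Hence
\[
\limsup_{n\to\infty}\int_0^1\psi\,Y_{k,n}\,dt\le Ck^{-1/2}.
\]
The pressures are thus equi-integrable with respect to $\psi\,dt\,dx$, and their limits are given by the Young measure. Testing with $\psi$ times a fixed field, we obtain $\nabla\widehat\pi=\widehat\rho F$.

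Let $c_k=\int\widehat{T_k}$. For each $t$, $\varphi_n(t)\to\cB[\widehat{T_k}-c_k]$ uniformly in $\Omega$. The limit of \eqref{b1} is therefore
\[
\int\big(\widehat{\pi T_k}-c_k\widehat\pi\big)=-\int\widehat\rho F\cdot\cB[\widehat{T_k}-c_k]=\int\widehat\pi\,\big(\widehat{T_k}-c_k\big).
\]
This says that, for every $k$,
\[
\int_\Omega\iint\big(\pi(r)-\pi(r')\big)\big(T_k(r)-T_k(r')\big)\,d\nu_x(r)\,d\nu_x(r')\,dx=0.
\]
Since $\pi$ is strictly increasing, $\nu_x$ is a Dirac mass, and $\nabla\pi(\widehat\rho)=\widehat\rho F$.

Finally, $\pi(r)\ge c\beta r$ gives $|\nabla\log(\pi(\widehat\rho)+\delta)|\le C/\beta$ for all $\delta>0$. As $\int\widehat\rho=1$, the function $\widehat\rho$ is bounded away from zero. Hence $F=\nabla\int_1^{\pi(\widehat\rho)}dy/\pi^{-1}(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
If $E$ is bounded, \eqref{law} and \eqref{stokes} follow from Proposition \ref{p3}. That proposition also shows that $E$ is unbounded when $W(t)\not\to0$. From now on we assume that $E$ is unbounded.

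\emph{Step 1: decay of the entropy gap.}
Choose $t_0$ by Proposition \ref{p1}, with $\Theta(t_0)$ large. Define $\tau_n=\Theta(t_n)$ and $I_n=[t_n,t_{n+1}]$ inductively, with $\tau_n^3/2\le|I_n|\le\tau_n^3$.

Suppose that $\tau_n$ is large and $G(t_n)\le\tau_n^{1/100}$. For regular $t\ge t_n$,
\[
s_1(\Theta(t))\ge\cS(t_n)\ge s_1(\tau_n)-\tau_n^{1/100}\ge s_1(\tau_n-1).
\]
Thus
\begin{equation}\label{low}
\Theta(t)\ge\tau_n-1\qquad\text{for all }t\ge t_n.
\end{equation}
The case $n=0$ shows that all the $\tau_n$ are large. By \eqref{contr},
\[
G(t_{n+1})\le\lambda\tau_n^{1/100}+C\le\tau_{n+1}^{1/100}.
\]
By induction, Proposition \ref{p2} and \eqref{low} apply for every $n$.

Since $\Theta$ is unbounded and $|\Theta-\tau_n|\le1$ on $I_n$, \eqref{low} gives $\Theta(t)\to\infty$. In particular $\tau_{n+1}/\tau_n\to1$. By \eqref{contr}, the numbers $x_n=\tau_n^{1/20}G(t_n)$ satisfy $x_{n+1}\le(1+o(1))(\lambda x_n+C)$. Hence $\limsup x_n\le C/(1-\lambda)$. By \eqref{close}, there is $n_0$ such that for $n\ge n_0$,
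\begin{equation}\label{fin}
\sup_{I_n}G+\frac1{|I_n|}\int_{I_n}\big(\|\mu(\Theta)u-U_f\|_{H^1}^2+\|\rho-1\|_{6/5}^2\big)dt\le C\tau_n^{-1/20}.
\end{equation}
Lemma \ref{coer} with $\tau=\Theta$, together with the Csisz\'ar--Kullback inequality, gives
\[
\|\rho-1\|_1^2+\Theta\|\theta-\Theta\|_2^2\le CG.
\]
This proves \eqref{hom}.

\emph{Step 2: the heating law.}
By \eqref{en},
\[
\frac d{dt}\Lambda(\Theta)-W=\int\rho f\cdot\big(\mu(\Theta)u-U_f\big)+\int(\rho-1)f\cdot U_f.
\]
By \eqref{fin} and the Cauchy--Schwarz inequality, the $L^1(I_n)$ norm of the right-hand side is at most $C|I_n|\tau_n^{-1/40}$. We sum over the intervals that meet $[t_{n_0},t]$. The last of them has length at most $C\Theta(t)^3$. With a constant $C'$ depending on the solution, we obtain
\begin{equation}\label{err}
\Big|\Lambda(\Theta(t))-\int_0^tW\,dt'\Big|\le C'+C\int_{t_{n_0}}^t\Theta^{-1/40}\,dt'+C\Theta(t)^3.
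\end{equation}
Since $\Lambda(\Theta)\ge c\Theta^5$ and $W$ is bounded, \eqref{err} first gives $\Theta(t)=O(t^{1/5})$. Its right-hand side is then $o(t)$, which is \eqref{law}. Summing \eqref{fin} in the same way gives \eqref{stokes}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\int_0^tW\,dt'=\overline Wt+O(1)$, and $\Lambda(\tau)=\frac45a\mu_1\tau^5+O(\tau^4)$ for large $\tau$. By \eqref{law}, $\Theta(t)$ is comparable to $t^{1/5}$. The right-hand side of \eqref{err} is therefore $O(t^{1-1/200})$. This gives the formula for $\Theta$, and the one for $E=a\Theta^4+O(\Theta)$ follows.
\end{proof}

\end{document}
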